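\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[The Amalgam Balian--Low Theorem for Gabor spaces]{A short proof of the Amalgam Balian--Low Theorem for Gabor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Balian--Low Theorem, additional shift invariance, Gabor Riesz sequences, Feichtinger algebra, Fredholm index}

\begin{abstract}
Cabrelli, Molter and Pfander showed that the space spanned by a Gabor Riesz sequence, with a well localized window and a lattice of rational density, contains no time-frequency shifts of the window except those along the lattice. We give a short proof of their theorem, both for windows in the Feichtinger algebra and for windows with continuous Zak transform. The lattice coordinates of an invariant shift turn out to be Fredholm indices, and hence integers. For the Feichtinger algebra, the same proof gives the extension to irrational density due to Caragea, Lee, Philipp and Voigtlaender.
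\end{abstract}

\maketitle

\section{Introduction}

A window that generates a Gabor Riesz basis of $L^2(\R)$ is poorly localized in time or in frequency. The Balian--Low Theorem \cite{Bal81,Low85} says so in terms of second moments, and its amalgam version \cite{BHW95} in terms of continuity and summable decay. Cabrelli, Molter and Pfander \cite{CMP16} found that the amalgam version needs much less than completeness. The obstruction appears as soon as the closed span of the system contains one shift of the window by a point outside the lattice. The purpose of this note is to prove their theorem by a shorter route.

For $z=(u,\eta)\in\R^2$ and $f\in L^2(\R)$, put $\pi(z)f(x)=e^{2\pi i\eta x}f(x-u)$. As in \cite{CMP16}, a lattice is any set $\Lambda=L\Z^2$ with $L\in\R^{2\times2}$. If $L$ is invertible, then $\Lambda$ has full rank and density $|\det L|^{-1}$; otherwise its density is $0$. We write $(\varphi,\Lambda)$ for the Gabor system $\{\pi(\lambda)\varphi\}_{\lambda\in\Lambda}$ and $\G(\varphi,\Lambda)$ for its closed linear span. The system is a \emph{Riesz sequence}, that is, a Riesz basis of $\G(\varphi,\Lambda)$, if there are $0<A\le B<\infty$ such that
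\begin{equation}\label{eq:riesz}
A\|d\|_{\ell^2}^2\le\Big\|\sum_{\lambda\in\Lambda}d_\lambda\,\pi(\lambda)\varphi\Big\|_{L^2}^2\le B\|d\|_{\ell^2}^2
\end{equation}
for all finitely supported sequences $d$.

Two notions of localization enter the statement. With the Gaussian $\gamma(x)=(2/\pi)^{1/4}e^{-x^2}$ and $Vf(z)=\langle f,\pi(z)\gamma\rangle$, the \emph{Feichtinger algebra} is
\[
S_0(\R)=\{f\in L^2(\R):\ Vf\in L^1(\R^2)\}.
\]
The \emph{Zak transform} with parameter $\alpha>0$ is
\[
Z_\alpha f(x,\omega)=\sum_{k\in\Z}f(x+\alpha k)\,e^{-2\pi i\alpha k\omega}.
\]

\begin{theorem}\label{thm:main}
Let $(\varphi,\Lambda)$ be a Riesz sequence, and assume that
\begin{enumerate}
\item[(i)] $\varphi\in S_0(\R)$, or
\item[(ii)] $\Lambda=\alpha\Z\times\beta\Z$ with $\alpha\beta\in\Q$, and $Z_\alpha\varphi$ is continuous on $\R^2$.
\end{enumerate}
If $\mu\in\R^2$ and $\pi(\mu)\varphi\in\G(\varphi,\Lambda)$, then $\mu\in\Lambda$.
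\end{theorem}

For rational density, including density $0$, this is \cite[Theorem~1]{CMP16}. Case (i) for irrational density is \cite[Theorem~1.1]{CLPV23}. Our contribution is the proof.

The idea is to work with the coefficients of Gabor expansions. If $\pi(\mu)$ preserves $\G(\varphi,\Lambda)$, then it acts on the coefficients by a modulation followed by a twisted convolution $H$. When $\varphi$ is well localized, $H$ has a winding vector $w(H)\in\Lambda$. Applying $\pi(\mu)$ repeatedly, until we come back close to the lattice, shows that $\mu=w(H)$.

\subsubsection*{Related work}
The proof in \cite{CMP16} normalizes the lattice by a metaplectic operator and reduces to rational $\mu$. It then derives a product identity from the Zak transform, first for $\Z\times P\Z$ and next, with Zibulski--Zeevi matrices, for $\frac1Q\Z\times P\Z$. Caragea, Lee, Pfander and Philipp \cite{CLPP19} adapt this scheme to windows with finite uncertainty product. From \cite{CMP16} we keep the idea of iterating the extra shift and counting windings in the resulting product. Our use of a left inverse in Step~1 is an operator form of their dual frame argument. We need neither of their two reductions, no separation of integer from fractional lattices, and no analysis of zero sets or ranks of Zak transforms.

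Caragea, Lee, Philipp and Voigtlaender \cite{CLPV23} brought the rotation algebra into this problem. They classify the possible invariance groups, pass to the adjoint Gabor system, and apply the theorem of Pimsner, Voiculescu and Rieffel on traces of projections in the irrational rotation algebra. The algebra $\A$ below is also a rotation algebra, but none of these three steps is used.

Our tools are known. The index in Proposition~\ref{prop:index} is the one associated with the Toeplitz extension of Pimsner and Voiculescu \cite{PV80}, and it is an instance of the half-line index of band-dominated operators \cite{RRR04}. We construct it directly. Recovering an operator from its diagonals by Fej\'er summation, as in Lemma~\ref{lem:gram}, is a standard device; see \cite{dL75}. Austad and Enstad \cite{AE20} showed that the norm we use on windows is the Heisenberg module norm. For other links between Balian--Low theorems, noncommutative tori and vector bundles, see \cite{Lue18,Ens20}.

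\subsubsection*{Organisation of the paper}
Section~\ref{sec:synthesis} reduces (i) and (ii) to one continuity property of the synthesis operator. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and two examples in Section~\ref{sec:examples} illustrate the role of that property.

\section{The synthesis operator}\label{sec:synthesis}

In this section $\Lambda=\Z a+\Z b$ has full rank. For $z=(u,\eta)$ and $z'=(u',\eta')$, let $c(z,z')=e^{-2\pi iu\eta'}$ and $\sigma(z,z')=\eta u'-u\eta'$, so that
\[
\pi(z)\pi(z')=c(z,z')\,\pi(z+z')=e^{2\pi i\sigma(z,z')}\pi(z')\pi(z).
\]
On the standard basis $\{e_\lambda\}$ of $\ell^2(\Lambda)$, define the synthesis operator of $f\in L^2(\R)$, the twisted shift by $\nu\in\Lambda$, and the modulation by $z\in\R^2$ as
\[
D_fe_\lambda=\pi(\lambda)f,\qquad R_\nu e_\lambda=c(\lambda,\nu)\,e_{\lambda+\nu},\qquad E_ze_\lambda=e^{2\pi i\sigma(z,\lambda)}e_\lambda .
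\]
The operators $R_\nu$ and $E_z$ are unitary, and $D_f$ depends linearly on $f$. Evaluating at $e_\lambda$ gives
\begin{equation}\label{eq:rules}
D_{\pi(\nu)f}=D_fR_\nu,\qquad \pi(z)D_f=D_{\pi(z)f}E_z .
\end{equation}

We call $f$ \emph{regular} if $D_f:\ell^2(\Lambda)\to L^2(\R)$ is bounded and $z\mapsto D_{\pi(z)f}$ is continuous in operator norm. Time-frequency shifts of a regular function are regular.

\begin{lemma}\label{lem:regular}
Each of the conditions {\rm(i)} and {\rm(ii)} implies that $\varphi$ is regular.
\end{lemma}

\begin{proof}
(i) The Gram matrix of $(\gamma,\Lambda)$ has Gaussian off-diagonal decay, so $D_\gamma$ is bounded. By \eqref{eq:rules}, $\|D_{\pi(y)\gamma}\|=\|D_\gamma\|$ for all $y\in\R^2$. The inversion formula $f=\int_{\R^2}Vf(y)\,\pi(y)\gamma\,dy$ \cite[Section~3.2]{Gro01} therefore yields
\[
\|D_f\|\le\|D_\gamma\|\,\|Vf\|_{L^1}.
\]
It remains to note that $V(\pi(z)\varphi)=c(z,\cdot-z)\,V\varphi(\cdot-z)$ depends continuously on $z$ in $L^1(\R^2)$.

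(ii) Let $J=[0,\alpha]\times[0,1/\alpha]$. The map $\sqrt\alpha\,Z_\alpha:L^2(\R)\to L^2(J)$ is unitary, and
\begin{equation}\label{eq:zak}
Z_\alpha(\pi(u,\eta)f)(x,\omega)=e^{2\pi i\eta x}Z_\alpha f(x-u,\omega-\eta);
\end{equation}
see \cite[Chapter~8]{Gro01}. In particular, for $k,\ell\in\Z$ the shift $\pi(\alpha k,\ell/\alpha)$ multiplies $Z_\alpha f$ by $e^{2\pi i(\ell x/\alpha-\alpha k\omega)}$. These exponentials are orthonormal in $L^2(J)$. So synthesis over $\alpha\Z\times\alpha^{-1}\Z$, or over a coset of it, has norm at most $\sqrt\alpha\,\|Z_\alpha f\|_{L^\infty(J)}$. As $\alpha\beta\in\Q$, finitely many cosets cover $\Lambda$, and hence
\[
\|D_f\|\le C_\Lambda\|Z_\alpha f\|_{L^\infty(J)}.
\]
By \eqref{eq:zak} and uniform continuity on compact sets, $Z_\alpha(\pi(z)\varphi)$ depends continuously on $z$ in $L^\infty(J)$.
\end{proof}

Let $\A$ be the closed linear span of $\{R_\nu\}_{\nu\in\Lambda}$ in operator norm. We have
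\[
R_\nu R_{\nu'}=c(\nu',\nu)R_{\nu+\nu'},\qquad E_zR_\nu E_{-z}=e^{2\pi i\sigma(z,\nu)}R_\nu .
\]
By the first identity, $\A$ is a Banach algebra with unit $I=R_0$. By the second, $H\mapsto E_zHE_{-z}$ is an isometric automorphism of $\A$, and $z\mapsto E_zHE_{-z}$ is norm continuous for each $H\in\A$.

\begin{lemma}\label{lem:gram}
If $f$ and $g$ are regular, then $D_f^*D_g\in\A$.
\end{lemma}

\begin{proof}
The function $F(z)=D_{\pi(z)f}^*D_{\pi(z)g}=E_zD_f^*D_gE_{-z}$ is norm continuous, and its matrix entries are
\[
\langle F(z)e_\lambda,e_{\lambda+\nu}\rangle=e^{2\pi i\sigma(z,\nu)}\,c(\lambda,\nu)\,\langle g,\pi(\nu)f\rangle .
\]
In the coordinates $\sigma(z,a),\sigma(z,b)$, it is thus a function on $\T^2=\R^2/\Z^2$ whose Fourier coefficients are the operators $\langle g,\pi(\nu)f\rangle R_\nu\in\A$. By Fej\'er's theorem, a continuous function from $\T^2$ to a Banach space is the uniform limit of its Fej\'er means. Hence $D_f^*D_g=F(0)\in\A$.
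\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Suppose that $\pi(\mu)\varphi\in\G=\G(\varphi,\Lambda)$. In Steps 1--3 the lattice has full rank, and (i) or (ii) is used only through the regularity of $\varphi$. The symbol $\doteq$ means equality up to a scalar factor of modulus one.

\subsubsection*{Step 1. The action of $\pi(\mu)$ on coefficients}

Write $D=D_\varphi$. By \eqref{eq:riesz}, the range of $D$ is $\G$ and $\|I-B^{-1}D^*D\|<1$. Lemma~\ref{lem:gram} and the Neumann series give $(D^*D)^{-1}\in\A$. Consider the left inverse $D^\dagger=(D^*D)^{-1}D^*$ of $D$, and set
\[
K(z)=D^\dagger D_{\pi(z)\varphi},\qquad H=K(\mu).
\]
Then $K(z)\in\A$ by Lemma~\ref{lem:gram}, $K$ is norm continuous, and $K(0)=I$.

Since $\G$ is invariant under $\pi(\lambda)$ for $\lambda\in\Lambda$, the range of $D_{\pi(\mu)\varphi}$ lies in $\G$, where $DD^\dagger$ is the identity. Thus $D_{\pi(\mu)\varphi}=DH$, and \eqref{eq:rules} gives
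\begin{equation}\label{eq:action}
\pi(\mu)D=DHE_\mu .
\end{equation}

\subsubsection*{Step 2. Returning to the lattice}

Let $\varepsilon>0$ be so small that $\|K(z)-I\|<1$ for $|z|<\varepsilon$. As $\R^2/\Lambda$ is compact, two terms of the sequence $\mu,2\mu,3\mu,\dots$ are at distance less than $\varepsilon$ modulo $\Lambda$. Taking their difference, we find $N\ge1$ with
\[
N\mu=\lambda+z,\qquad\lambda\in\Lambda,\quad|z|<\varepsilon .
\]
Put $H_t=E_{t\mu}HE_{-t\mu}\in\A$ for $t\in\R$. We compute $\pi(\mu)^ND$ once by \eqref{eq:action} and once by \eqref{eq:rules}:
\begin{align*}
\pi(\mu)^ND&=D(HE_\mu)^N=D\,H_0H_1\cdots H_{N-1}\,E_{N\mu},\\
\pi(\mu)^ND&\doteq D_{\pi(N\mu)\varphi}E_{N\mu}\doteq D_{\pi(z)\varphi}R_\lambda E_{N\mu}.
\end{align*}
Applying $D^\dagger$ and cancelling $E_{N\mu}$, we obtain
\begin{equation}\label{eq:product}
H_0H_1\cdots H_{N-1}\doteq K(z)R_\lambda .
\end{equation}
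The right hand side is invertible in $\A$, so $H_0$ has a right inverse and $H_{N-1}$ has a left inverse in $\A$. Both are images of $H$ under automorphisms of $\A$. Therefore $H$, and with it every $H_t$, is invertible in $\A$.

\subsubsection*{Step 3. Counting windings}

\begin{proposition}\label{prop:index}
There is a homomorphism $w$ from the group of invertible elements of $\A$ to $(\Lambda,+)$ which is constant along norm continuous paths and satisfies $w(R_\nu)=\nu$ for all $\nu\in\Lambda$.
\end{proposition}

Granting this for a moment, we apply $w$ to \eqref{eq:product}. The $N$ factors on the left lie on the path $t\mapsto H_t$, so each contributes $w(H)$. The operator $K(z)$ contributes nothing, because the segment from $I$ to $K(z)$ consists of invertible elements. Neither does the scalar factor, which is joined to $1$ along the unit circle. Hence $Nw(H)=\lambda$, and
\[
|\mu-w(H)|=|z|/N<\varepsilon .
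\]
Since $H$ does not depend on $\varepsilon$, we get $\mu=w(H)\in\Lambda$, as claimed.

To prove the proposition we use the basic properties of the Fredholm index \cite[Chapter~5]{Dou98}. If a Hilbert space operator $T$ is invertible modulo compact operators, then $\ind T=\dim\ker T-\dim\ker T^*$ is a well defined integer. It is additive under composition, unchanged by compact perturbations, and locally constant in operator norm.

\begin{proof}[Proof of Proposition~\ref{prop:index}]
Let $X=R_a$ and $Y=R_b$. Then $R_{ma+nb}\doteq X^mY^n$, and $YX=\zeta XY$ with $\zeta=e^{2\pi i\sigma(a,b)}$. On the standard basis $\{\delta_k\}$ of $\ell^2(\Z)$, define
\[
S\delta_k=\delta_{k+1},\qquad\Omega\delta_k=\zeta^k\delta_k .
\]
Identify $\ell^2(\Lambda)$ with $L^2(\T,\ell^2(\Z))$ by sending the orthonormal basis vector $X^kY^\ell e_0$ to $e^{2\pi i\ell x}\delta_k$. Then $X$ acts pointwise in $x$ as $S$, and $Y$ as $e^{2\pi ix}\Omega$. So a finite sum $p=\sum p_{m,n}X^mY^n$ is multiplication by the norm continuous function
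\[
p(x)=\sum p_{m,n}\,e^{2\pi inx}S^m\Omega^n,
\]
and $\|p\|=\max_x\|p(x)\|\ge\|p(0)\|$. Consequently, $p\mapsto p(0)$ extends to a continuous unital homomorphism $\rho$ from $\A$ to the bounded operators on $\ell^2(\Z)$, with $\rho(X)=S$ and $\rho(Y)=\Omega$.

Let $\Pi$ be the orthogonal projection onto $\ell^2_+=\ell^2(\{0,1,2,\dots\})$, and put
\[
T(U)=\Pi\rho(U)|_{\ell^2_+},\qquad U\in\A .
\]
The projection $\Pi$ commutes with $\Omega^{\pm1}$, and with $S^{\pm1}$ up to rank one. Hence it commutes with every $\rho(U)$ up to a compact operator, and $T(UU')-T(U)T(U')$ is compact for all $U,U'\in\A$. It follows that
\[
w_a(U)=-\ind T(U)
\]
is a locally constant homomorphism from the invertible elements of $\A$ to $\Z$.

Now $T(X)$ is the unilateral shift, so $w_a(X)=1$. If $U$ is $Y$ or a nonzero scalar, then $T(U)$ is invertible, so $w_a(U)=0$. Thus $w_a(R_{ma+nb})=m$. Exchanging $a$ and $b$, we obtain $w_b$ with $w_b(R_{ma+nb})=n$. Take $w(U)=w_a(U)\,a+w_b(U)\,b$.
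\end{proof}

This proves Theorem~\ref{thm:main} for all lattices of full rank.

\begin{remark}
For rational density, the setting of \cite{CMP16}, the last proof can be done without Fredholm operators. Here $\zeta^Q=1$ for some $Q\in\N$. Identify $\ell^2(\Z)$ with $L^2(\T,\C^Q)$ by sending $\delta_{q+jQ}$, $0\le q<Q$, to $e^{2\pi ij\omega}$ times the $q$-th unit vector. Then $\Omega$ becomes a constant diagonal matrix, and $S$ becomes a cyclic permutation matrix with one entry $1$ replaced by $e^{2\pi i\omega}$. So each $\rho(U)$ is a continuous matrix function on $\T$, and $w_a(U)$ may be defined as the winding number of its determinant.
\end{remark}

\subsubsection*{Step 4. Lattices of density zero}

As suggested in \cite{CMP16}, we enlarge a degenerate lattice to one of full rank. By \eqref{eq:riesz}, $\|\pi(\lambda)\varphi-\varphi\|^2\ge2A$ for $\lambda\in\Lambda\setminus\{0\}$. So $\Lambda$ is discrete, and equals $\{0\}$ or $\Z a$. Choose a subgroup $\Gamma$ such that $\Lambda\oplus\Gamma$ is a full rank lattice. In case (ii), where now $\beta=0$, take $\Gamma=\{0\}\times\alpha^{-1}\Z$. Then (i) or (ii) holds for each of the lattices $\Lambda_n=\Lambda\oplus n\Gamma$, $n\in\N$.

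Let $G=D_\varphi^*D_\varphi$, formed on $\ell^2(\Lambda_1)$. By Lemmas~\ref{lem:regular} and~\ref{lem:gram}, there is a finite sum $G'=\sum p_\nu R_\nu$ with $\|G-G'\|\le A/3$. For all large $n$, no $\nu$ in this sum belongs to $\Lambda_n\setminus\Lambda$. Given $d\in\ell^2(\Lambda_n)$, let $d_j$ be its restrictions to the cosets of $\Lambda$. The bounds \eqref{eq:riesz} hold on every coset, so
\[
\operatorname{Re}\langle G'd,d\rangle=\sum_j\operatorname{Re}\langle G'd_j,d_j\rangle\ge\tfrac23A\|d\|^2 ,
\]
and therefore $\langle Gd,d\rangle\ge\frac13A\|d\|^2$. Thus $(\varphi,\Lambda_n)$ is a Riesz sequence, and its closed span contains $\pi(\mu)\varphi$. By the full rank case, $\mu\in\Lambda_n$ for all large $n$, which forces $\mu\in\Lambda$. \qed

\section{Gabor spaces with and without additional shift invariance}\label{sec:examples}

Steps 1--3 apply to every regular window. This gives a case that Theorem~\ref{thm:main} does not list.

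\begin{example}
Let $\Lambda=\alpha\Z\times\beta\Z$ with arbitrary $\alpha,\beta>0$. Let $\varphi$ belong to the Wiener amalgam space of continuous functions $f$ with
\[
\|f\|_W=\sum_{k\in\Z}\|f\|_{L^\infty([k,k+1])}<\infty .
\]
By \cite[Proposition~6.2.2]{Gro01}, $\|D_f\|\le C_{\alpha,\beta}\|f\|_W$. Moreover, $z\mapsto\pi(z)\varphi$ is continuous in $\|\cdot\|_W$. This is clear if $\varphi$ has compact support, and it follows in general by approximation, since $\|\pi(z)f\|_W\le2\|f\|_W$. So $\varphi$ is regular. If $(\varphi,\Lambda)$ is a Riesz sequence, then $\pi(\mu)\varphi\in\G(\varphi,\Lambda)$ only for $\mu\in\Lambda$, whether or not $\alpha\beta$ is rational.
\end{example}

The second example, a special case of one in \cite[Section~3]{CLPV23}, shows what happens to $H$ when the window is not regular.

\begin{example}
Let $\varphi=\chi_{[0,1]}$ and $\Lambda=2\Z\times\Z$. Then $(\varphi,\Lambda)$ is an orthonormal basis of $L^2([0,1]+2\Z)$, and this space contains $\pi(0,\eta)\varphi$ for every $\eta\in\R$. Identify $e_{(2k,\ell)}$ with $e^{2\pi i(k\omega+\ell x)}\in L^2(\T^2)$. The algebra $\A$ then consists of the multiplications by continuous functions on $\T^2$. For $\mu=(0,\eta)$, the operator $H$ in \eqref{eq:action} is multiplication by $e^{2\pi i\eta x}$, $0\le x<1$. This function turns $\eta$ times around the origin, in agreement with the formula $\mu=w(H)$. However, it closes up to a loop, and so belongs to $\A$, only if $\eta\in\Z$.
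\end{example}

\begin{thebibliography}{CLPV23}

\bibitem[AE20]{AE20}
A.~Austad and U.~Enstad, \emph{Heisenberg modules as function spaces}, J. Fourier Anal. Appl. \textbf{26} (2020); arXiv:1904.10826.

\bibitem[Bal81]{Bal81}
R.~Balian, \emph{Un principe d'incertitude fort en th\'eorie du signal ou en m\'ecanique quantique}, C. R. Acad. Sci. Paris \textbf{292} (1981), 1357--1362.

\bibitem[BHW95]{BHW95}
J.~J. Benedetto, C.~Heil, and D.~F. Walnut, \emph{Differentiation and the Balian--Low theorem}, J. Fourier Anal. Appl. \textbf{1} (1995), 355--402.

\bibitem[CMP16]{CMP16}
C.~Cabrelli, U.~Molter, and G.~E. Pfander, \emph{Time-frequency shift invariance and the Amalgam Balian--Low theorem}, Appl. Comput. Harmon. Anal. \textbf{41} (2016), 677--691; arXiv:1410.7085.

\bibitem[CLPP19]{CLPP19}
A.~Caragea, D.~G. Lee, G.~E. Pfander, and F.~Philipp, \emph{A Balian--Low theorem for subspaces}, J. Fourier Anal. Appl. \textbf{25} (2019); arXiv:1801.09237.

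\bibitem[CLPV23]{CLPV23}
A.~Caragea, D.~G. Lee, F.~Philipp, and F.~Voigtlaender, \emph{A Balian--Low type theorem for Gabor Riesz sequences of arbitrary density}, Math. Z. \textbf{303} (2023), Paper No.~48; arXiv:1904.12345.

\bibitem[dL75]{dL75}
K.~de~Leeuw, \emph{An harmonic analysis for operators. I. Formal properties}, Illinois J. Math. \textbf{19} (1975), 593--606.

\bibitem[Dou98]{Dou98}
R.~G. Douglas, \emph{Banach algebra techniques in operator theory}, second ed., Springer, New York, 1998.

\bibitem[Ens20]{Ens20}
U.~Enstad, \emph{The Balian--Low theorem for locally compact abelian groups and vector bundles}, J. Math. Pures Appl. \textbf{139} (2020); arXiv:1905.06827.

\bibitem[Gr\"o01]{Gro01}
K.~Gr\"ochenig, \emph{Foundations of time-frequency analysis}, Birkh\"auser, Boston, 2001.

\bibitem[Low85]{Low85}
F.~Low, \emph{Complete sets of wave packets}, A Passion for Physics: Essays in Honor of Geoffrey Chew, World Scientific, Singapore, 1985, pp.~17--22.

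\bibitem[Lue18]{Lue18}
F.~Luef, \emph{The Balian--Low theorem and noncommutative tori}, Expo. Math. \textbf{36} (2018); arXiv:1507.00793.

\bibitem[PV80]{PV80}
M.~Pimsner and D.~Voiculescu, \emph{Exact sequences for $K$-groups and Ext-groups of certain cross-product $C^*$-algebras}, J. Operator Theory \textbf{4} (1980), 93--118.

\bibitem[RRR04]{RRR04}
V.~S. Rabinovich, S.~Roch, and J.~Roe, \emph{Fredholm indices of band-dominated operators}, Integral Equations Operator Theory \textbf{49} (2004), 221--238.

\end{thebibliography}

\end{document}
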